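\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Groups quasi-isometrically embedded in Hilbert spaces:\\
a short proof of the Euclidean alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cornulier, Tessera and Valette proved that a compactly generated amenable
group with Shalom's Property $H_{FD}$ embeds quasi-isometrically into a
Hilbert space only if it acts properly and cocompactly on a Euclidean space.
We give a short proof, for locally compact groups, which uses no structure
theory. Two independent appendices remove the amenability assumption, and
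reach polycyclic groups and connected Lie groups without Delorme's theorem.

\medskip
\noindent{\sl Mathematics Subject Classification:} Primary 22D10; Secondary
20F69, 43A07.

\noindent{\sl Key words and Phrases:} Property $H_{FD}$, quasi-isometric
embeddings, harmonic cocycles, volume growth.
\end{abstract}

\noindent\textbf{Notation.} Throughout, $G$ is a compactly generated, locally
compact group, and $S$ is a compact symmetric neighbourhood of $1$ which
generates it. We write $|g|$ for the word length, $d(x,y)=|x^{-1}y|$ for the
word metric, and $B(x,r)$ for its closed balls. Integrals refer to the left
Haar measure giving mass $1$ to $S$. Hilbert spaces are regarded as real, and
a Euclidean space is one of finite dimension, possibly zero.

\section{Introduction}

A group acting properly and cocompactly by isometries on $\R^n$ is
quasi-isometric to $\R^n$. Cornulier, Tessera and Valette \cite{CTV}
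conjectured that no other group embeds quasi-isometrically into a Hilbert
space. Their main theorem confirms this for amenable groups with
Property $H_{FD}$, a cohomological condition of Shalom \cite{Sh} recalled in
Section~\ref{sec:prel}.

\begin{Thm}[{\cite[Theorem 1.4]{CTV}; see \S\ref{sub:emb}}]\label{main}
Suppose that $G$ is amenable and has Property $H_{FD}$. Then exactly one of
the following holds:
\begin{itemize}
\item there is no quasi-isometric embedding of $G$ into a Hilbert space;
\item $G$ has a continuous, proper, cocompact isometric action on a
Euclidean space.
\end{itemize}
\end{Thm}

The only earlier proof we know in this generality is that of \cite{CTV}. It
makes the embedding equivariant, then finite-dimensional, then cocompact. We
keep these three stages, and remove the machinery from each.

\begin{itemize}
\item Cocompactness is obtained in \cite[Appendix B]{CTV} from Guivarc'h's
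structure theory of closed subgroups of amenable Lie groups, an analysis of
minimal displacement sets, and an induction on the dimension. We replace all
this by one observation, valid for any group of Euclidean isometries: a point
which is the barycentre of enough of its translates has a bounded Dirichlet
domain in the affine span of its orbit. Such a point is found by least
squares (Proposition~\ref{euclid}).

\item The reduction to finite dimension in \cite[Theorem 4.3]{CTV} passes to
a separable quotient of $G$ and decomposes the representation as a countable
direct sum. We use the same perturbation idea, but a single projection
suffices (Proposition~\ref{finite}).

\item Equivariance is obtained in \cite[Lemma A.1, Proposition 4.4]{CTV} by
regularizing the embedding with a partition of unity, averaging a
conditionally negative definite kernel, and rebuilding an action from it. We
let $G$ act by translations on functions of integral one. A single formula
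gives this space an invariant Hilbert metric, and continuity comes from that
of translations in $L^1(G)$ (Proposition~\ref{average}).
\end{itemize}

The use of an invariant mean in the last item is attributed to Gromov in
\cite{CTV}; for abelian groups it goes back to \cite{AMM}. The space on which
we use it is a variant of the one of Arens and Eells \cite{AE}. The relation
between least squares and barycentres is the classical one behind harmonic
cocycles (see \cite{Guich} and \cite[\S2]{Oz}), and Bekka \cite{Bek} showed
that harmonic cocycles span minimal invariant affine subspaces.

\medskip

The proof of Theorem~\ref{main} ends with Section~\ref{sec:lin}. The
appendices, which it does not use, concern its hypotheses.

\begin{Thm}[see Appendices \ref{app:exp} and \ref{app:pol}]\label{growth}
Suppose that $G$ embeds quasi-isometrically into a Hilbert space. Then $G$
has subexponential growth. If in addition $G$ has Property $H_{FD}$ or
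polynomial growth, then it acts properly and cocompactly on a Euclidean space.
\end{Thm}

Thus a counterexample to the conjecture would have intermediate growth; we do
not settle that case. The examples treated in \cite{CTV} form a class
$(\mathcal L)$, listed in Appendix~\ref{app:pol}, which contains polycyclic
groups and connected amenable Lie groups. None of them has intermediate
growth, and we recover:

\begin{Cor}[\cite{CTV}]\label{classL}
The alternative of Theorem~\ref{main} holds for every group in $(\mathcal L)$.
\end{Cor}

In \cite{CTV} this depends on Property $H_{FD}$ for these groups
\cite{Sh,Mar}, and so on a difficult theorem of Delorme \cite{Del}, later
reproved geometrically by Cornulier and Tessera \cite{CT2}. We need neither
proof.

We have not seen the first assertion of Theorem~\ref{growth} in the
literature. It contains Bourgain's theorem that regular trees of degree at
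least $3$ do not embed quasi-isometrically into a Hilbert space \cite{Bou}.
It was known for non-amenable groups (see \cite{BS} and \cite[\S1]{CTV}), and
for finitely generated solvable groups and connected Lie groups \cite{CT1},
by finding trees inside them. Our argument is a weighted counting version of
the convexity arguments of \cite{Bou,Mat,LNP}.

\section{Preliminaries}\label{sec:prel}

\subsection{Cocycles and Property $H_{FD}$}

A continuous isometric action of $G$ on a Hilbert space $\HH$ has the form
$\alpha(g)v=\pi(g)v+b(g)$. Here $\pi$ is a strongly continuous orthogonal
representation, and $b$ is a \emph{cocycle}, that is, a continuous map with
$b(gh)=b(g)+\pi(g)b(h)$. This identity gives
\begin{equation}\label{lip}
\|b(g)\|\le |g|\,\max_{s\in S}\|b(s)\|.
\end{equation}
The orthogonal projection of a cocycle onto a closed $\pi$-invariant subspace
is a cocycle. The action is proper when the sets $\{g:\|b(g)\|\le R\}$ are
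compact.

Call $\pi$ \emph{weakly mixing} if it has no nonzero finite-dimensional
invariant subspace. \emph{Property $H_{FD}$} is the vanishing of the first
reduced cohomology of all weakly mixing representations. Explicitly, it asks
that for every such $\pi$, every cocycle $b$ and every $\eps>0$, some vector
$v$ satisfies
$$\|b(s)+\pi(s)v-v\|\le\eps\qquad\text{for all }s\in S.$$
Orthogonal and unitary representations give the same property, since
complexification and restriction of scalars preserve weak mixing.

\subsection{Quasi-isometric embeddings}

A map $f:G\to\HH$ is a \emph{quasi-isometric embedding} if
$\|f(x)-f(y)\|$ lies between $\lambda^{-1}d(x,y)-\lambda$ and
$\lambda d(x,y)+\lambda$, for some $\lambda\ge1$ and all $x,y$. No regularity
is assumed. However, we can cover $G$ by a sequence of translates $x_iS$ and
replace $f(x)$ by $f(x_i)$, where $i$ is the first index with $x\in x_iS$.
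This moves $f$ by a bounded amount. After rescaling, and because $d$ takes
integer values, we may therefore always assume that $f$ is Borel, takes
countably many values, and satisfies, for some constant $C$,
\begin{equation}\label{qi}
d(x,y)-C\le\|f(x)-f(y)\|\le C\,d(x,y).
\end{equation}

\section{Linear growth and Euclidean actions}\label{sec:lin}

\subsection{Groups of Euclidean isometries}

\begin{Prop}\label{euclid}
Any group $\Gamma$ acting by isometries on a Euclidean space $E$ acts
cocompactly on some nonempty invariant affine subspace.
\end{Prop}

\begin{proof}
The maps $D_g:v\mapsto gv-v$ belong to the finite-dimensional vector space of
affine maps $E\to E$. Choose a finite symmetric set $F\subset\Gamma$ such
that every $D_g$ is a linear combination of the $D_s$, $s\in F$.

The function $\sum_{s\in F}\|D_sv\|^2$ attains its minimum, because the image
of $v\mapsto(D_sv)_{s\in F}$ is an affine subspace of $E^F$. Take a
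minimizing point as the origin, and write $gv=\pi(g)v+b(g)$. Differentiating
at $0$ and using $\pi(s)^{-1}b(s)=-b(s^{-1})$, we get for all $v\in E$
$$0=\sum_{s\in F}\langle b(s),\pi(s)v-v\rangle
=-2\sum_{s\in F}\langle b(s),v\rangle.$$
Hence $\sum_{s\in F}b(s)=0$.

Let $W$ be the linear span of $b(F)$. It contains every $b(g)=D_g(0)$, by the
choice of $F$. As $\pi(g)b(s)=b(gs)-b(g)$, it is invariant under the affine
action.

In any orbit contained in $W$, pick a point $w$ for which $\|w\|^2$ is within
$1$ of its infimum on that orbit. For $s\in F$ we have
$\|w\|^2\le1+\|s^{-1}w\|^2=1+\|w-b(s)\|^2$, that is,
$$2\langle w,b(s)\rangle\le1+\|b(s)\|^2.$$
The numbers $\langle w,b(s)\rangle$, $s\in F$, are thus bounded above
independently of the orbit. Their sum is zero, so they are also bounded
below. Since $b(F)$ spans $W$, the point $w$ lies in a fixed compact subset
of $W$.
\end{proof}

\subsection{Reduction to finite dimension}

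\begin{Prop}\label{finite}
Suppose that $G$ has Property $H_{FD}$ and admits a cocycle $b$ with
$\|b(g)\|\ge|g|-A$ for some constant $A$. Then $G$ acts properly and
cocompactly on a Euclidean space.
\end{Prop}

\begin{proof}
The finite-dimensional $\pi$-invariant subspaces form a directed family. Let
$\HH_0$ be the closure of their union, and write $b=b_0+b_1$ along
$\HH_0\oplus\HH_0^\perp$. Being compact, $b_0(S)$ lies within distance $1/4$
of a single member $E$ of the family. Let $P$ be the orthogonal projection
onto $E$. The representation on $\HH_0^\perp$ is weakly mixing, so some $v$
satisfies $\|b_1(s)+\pi(s)v-v\|\le1/4$ on $S$.

The cocycle $g\mapsto b(g)-Pb(g)+\pi(g)v-v$ then has norm at most $1/2$ on
$S$, hence at most $|g|/2$ at $g$, by \eqref{lip}. Consequently
$$\|Pb(g)\|\ge|g|/2-A-2\|v\|.$$
So $Pb$ defines a proper action on $E$. Restrict it to the subspace given by
Proposition~\ref{euclid}.
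\end{proof}

\subsection{From embeddings to cocycles}\label{sub:emb}

\begin{Prop}\label{average}
If $G$ is amenable and $f$ is as in \eqref{qi}, then $G$ admits a cocycle $b$
with $\|b(g)\|\ge|g|-3C$.
\end{Prop}

\begin{proof}
Let $G$ act on the space $C_c(G)$ of real, continuous, compactly supported
functions by $(g\varphi)(y)=\varphi(g^{-1}y)$, and put
$f[\varphi]=\int\varphi(y)f(y)\,dy$. Let $\mathcal M\subset C_c(G)$ consist
of the functions of integral zero. If $\varphi\in\mathcal M$ is supported in
$B(1,r)$, then for all $x\in G$,
\begin{equation}\label{L1}
\|f[x\varphi]\|=\Big\|\int\varphi(y)\big(f(xy)-f(x)\big)\,dy\Big\|
\le Cr\|\varphi\|_1.
\end{equation}
For any $\varphi\in C_c(G)$, the translate $g\varphi$ varies continuously in
$L^1(G)$, with locally bounded support. Applying \eqref{L1} to
$g'\varphi-g\varphi$ therefore gives
\begin{equation}\label{cont}
\sup_{x\in G}\|f[x(g'\varphi-g\varphi)]\|\to0\qquad\text{as }g'\to g.
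\end{equation}
In particular $x\mapsto f[x\varphi]$ is continuous, and it is bounded when
$\varphi\in\mathcal M$.

Let $m$ be a right-invariant mean on the bounded continuous functions on $G$,
and define a positive semidefinite inner product on $\mathcal M$ by
$$\langle\varphi,\psi\rangle
=m\big(x\mapsto\langle f[x\varphi],f[x\psi]\rangle\big).$$
It is $G$-invariant because $m$ is right-invariant. So $G$ acts orthogonally
on the Hausdorff completion of $\mathcal M$, and this representation is
strongly continuous by \eqref{cont}.

Fix $p\in C_c(G)$, nonnegative, supported in $S$ and of integral $1$. Then
$b(g)=gp-p\in\mathcal M$ satisfies the cocycle identity, and is continuous by
\eqref{cont}. Since $\|f[xp]-f(x)\|\le C$ for all $x$, we have
$$\|f[x\,b(g)]\|=\|f[xgp]-f[xp]\|\ge\|f(xg)-f(x)\|-2C\ge|g|-3C.$$
Positivity of $m$ gives $\|b(g)\|\ge|g|-3C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
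If $G$ embeds quasi-isometrically into a Hilbert space, then
Propositions~\ref{average} and~\ref{finite} provide the required action.

The two cases exclude each other by the usual \v Svarc--Milnor argument. Let
$b$ be the cocycle of a proper Euclidean action, with every point within $R$
of $b(G)$. Cutting $[0,b(g)]$ into $k\le\|b(g)\|+1$ segments of length at
most $1$, we find $1=g_0,\dots,g_k=g$ with
$\|b(g_{i-1}^{-1}g_i)\|\le2R+1$. Properness bounds $|g_{i-1}^{-1}g_i|$ by a
constant $L$, whence $|g|\le L(\|b(g)\|+1)$. Together with \eqref{lip}, this
shows that $b$ is a quasi-isometric embedding.
\end{proof}

\appendix

\section{Groups with exponential growth}\label{app:exp}

Let $V(r)$ be the measure of a ball of radius $r$, and let $k,n\ge0$ be
integers. If $d(x,y)\le k+n+2$, then $B(x,k+2)\cap B(y,n+2)$ contains a left
translate of $S$. So for every Borel function $\theta\ge0$,
\begin{equation}\label{mid}
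\int_{B(x,k+n+2)}\theta(y)\,dy
\le\int_{B(x,k+2)}\int_{B(z,n+2)}\theta(y)\,dy\,dz.
\end{equation}
In particular $n\mapsto V(n+2)$ is submultiplicative, and
$h=\lim r^{-1}\log V(r)$ exists and is finite. The growth of $G$ is
\emph{exponential} if $h>0$, \emph{subexponential} if $h=0$, and
\emph{polynomial} if $V(r)=O(r^D)$ for some $D$.

\begin{Prop}\label{subexp}
If $G$ embeds quasi-isometrically into a Hilbert space, then $h=0$.
\end{Prop}

\begin{proof}
Take $f$ as in \eqref{qi}, fix $t>0$, and set
$$Z_n=\sup_{x\in G}\int_{B(x,n+2)}e^{t\|f(y)-f(x)\|^2/n}\,dy,\qquad
\ell=\limsup_{j\to\infty}2^{-j}\log Z_{2^j}.$$
Then $h\le\ell\le h+tC^2$. We bound $Z_{2n}$ by means of \eqref{mid} with
$k=n$. Write $u=f(z)-f(x)$ and $v=f(y)-f(z)$, so that
$$\frac{\|f(y)-f(x)\|^2}{2n}
=\frac{\|u\|^2}{n}+\frac{\|v\|^2}{n}-\frac{\|u-v\|^2}{2n}.$$
The pairs $(z,y)$ with $\|u-v\|\ge n/4$ contribute at most $e^{-tn/32}Z_n^2$
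to the double integral. For the other pairs, $f(y)$ is within $n/4$ of
$2f(z)-f(x)$. Given $x$ and $z$, this confines $y$ to a set of diameter at
most $n/2+C$, by \eqref{qi}. Hence
$$Z_{2n}\le e^{-tn/32}Z_n^2+e^{2tC^2(n+2)^2/n}\,V(n+2)\,V(n/2+C).$$
Taking logarithms, dividing by $n=2^j$ and letting $j\to\infty$, we obtain
$$2\ell\le\max\{2\ell-t/32,\ 2tC^2+3h/2\}.$$
Thus $2h\le2\ell\le2tC^2+3h/2$. As $t>0$ is arbitrary, $h=0$.
\end{proof}

\section{Groups with polynomial growth}\label{app:pol}

For finitely generated groups, the next statement is due to Shalom \cite{Sh},
using Gromov's theorem, and Ozawa \cite{Oz} proved it directly. The plan of
combining a weak ergodic theorem with convex combinations of averages comes
from Chifan and Sinclair \cite{CS}.

\begin{Prop}\label{poly}
If $G$ has polynomial growth, then it has Property $H_{FD}$.
\end{Prop}

\begin{proof}
For some $K$, infinitely many integers $n$ satisfy $V(4n)\le KV(n)$; we
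consider only these. Let $p_n$ be the probability density proportional to
$\max(2n-|x|,0)$. For $s\in S$,
\begin{equation}\label{tent}
|p_n(sx)-p_n(x)|\le\frac{\mathbf 1_{B(1,2n)}(x)}{nV(n)}.
\end{equation}

Let $\alpha$ be an action on $\HH$ with weakly mixing linear part $\pi$ and
cocycle $b$. The representation $\sigma=\pi\otimes\pi$ has no nonzero
invariant vector. Indeed, such a vector is a Hilbert--Schmidt operator $T$
commuting with $\pi$, and $T^*T$ would have a nonzero finite-dimensional
eigenspace. So the vectors $\sigma(s)\eta-\eta$, with $s\in S$, span a dense
subspace of $\HH\otimes\HH$. By \eqref{tent}, the contraction
$A_n=\int p_n(x)\sigma(x^{-1})\,dx$ sends $\sigma(s)\eta-\eta$ to a vector of
norm at most $K\|\eta\|/n$. Hence $A_n\to0$ strongly. For $\xi\in\HH$, put
$\eps_n(\xi)=\|A_n(\xi\otimes\xi)\|^{1/2}$. Then $\eps_n(\xi)\le\|\xi\|$ and
$\eps_n(\xi)\to0$. By Cauchy--Schwarz, for all $w\in\HH$,
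$$\int p_n(x)\,|\langle\pi(x)w,\xi\rangle|\,dx
\le\langle A_n(\xi\otimes\xi),w\otimes w\rangle^{1/2}\le\eps_n(\xi)\|w\|.$$

Set $v_n=\int p_n(y)b(y)\,dy$ and $M=\max_S\|b\|$. For all $s\in S$ and
$x\in G$,
$$\alpha(s)v_n-v_n
=\int\big(p_n(s^{-1}y)-p_n(y)\big)\big(b(y)-b(x)\big)\,dy.$$
Substitute $y=xg$, so that $b(y)-b(x)=\pi(x)b(g)$, and average over $x$ with
density $p_n$. By \eqref{tent} and \eqref{lip},
\begin{align*}
|\langle\alpha(s)v_n-v_n,\xi\rangle|
&\le\frac1{nV(n)}\int_{B(1,4n)}\int
p_n(x)\,|\langle\pi(x)b(g),\xi\rangle|\,dx\,dg\\
&\le4KM\,\eps_n(\xi).
\end{align*}
Let $X$ be the product of $S$ with the weakly compact unit ball of $\HH$. The
continuous functions $(s,\xi)\mapsto\langle\alpha(s)v_n-v_n,\xi\rangle$ on
$X$ are uniformly bounded and tend to $0$ pointwise, hence weakly in $C(X)$,
by dominated convergence. By Mazur's lemma, they have convex combinations of
arbitrarily small uniform norm. The same combinations $v$ of the $v_n$ make
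$\max_{s\in S}\|\alpha(s)v-v\|$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
By Proposition~\ref{subexp}, the growth is subexponential. Hence
$V(n+1)/V(n)\to1$ along a subsequence, the corresponding balls are F\o lner
sets, and $G$ is amenable. Now apply Theorem~\ref{main}, together with
Proposition~\ref{poly} in the case of polynomial growth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classL}]
By Theorem~\ref{growth}, it is enough to see that every group in
$(\mathcal L)$ has polynomial or exponential growth. The class consists of
the following groups.
\begin{itemize}
\item Polycyclic groups and the groups $\Z[1/mn]\rtimes_{m/n}\Z$. Every
finitely generated solvable group has polynomial or exponential growth
\cite{Mil,Wolf}.
\item Connected amenable Lie groups. Every connected Lie group has polynomial
or exponential growth \cite{Guiv,Jen}.
\item The groups $F\wr\Z$ with $F$ finite. Their growth is exponential unless
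$F$ is trivial.
\item The groups $N\rtimes_{m/n}\Z$, where $m,n$ are coprime and $N$ is a
finite product of fields $\Q_p$ with $p\mid mn$, and possibly $\R$. Apart
from $\Z$ and $\R\rtimes_{\pm1}\Z$, each has a non-unimodular quotient
$\Q_p\rtimes\Z$ or $\R\rtimes\Z$. In that quotient the measure of $Sg^k$
grows exponentially in $k$ for some $g$. So the quotient has exponential
growth, and hence so does the group.\qedhere
\end{itemize}
\end{proof}

\end{document}
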